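\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\Min}{\mathcal M}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dir}{dir}

\begin{document}

\title{Essential laminations, circular orders, and cataclysms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
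If a closed orientable non-Haken 3-manifold contains an essential lamination with solid torus guts, then its fundamental group acts faithfully on the circle preserving orientation. Calegari and Dunfield obtained a circle action when the lamination is tight or has orderable cataclysms. We need no hypothesis on the leaf space. The proof perturbs the lamination until all leaf groups are cyclic, and then folds its leaf space into a tree with an invariant planar structure.
\end{abstract}

\maketitle

\section{Introduction}

Essential laminations were introduced by Gabai and Oertel as a common generalization of incompressible surfaces and taut foliations. A closed 3-manifold $M$ containing one is irreducible and has universal cover $\R^3$ \cite{GO}. It is hard to show that a given manifold contains none. The first hyperbolic examples, due to Fenley, required a long analysis of group actions on trees \cite{Fen}, and one would like an obstruction that is easier to test. For taut foliations of atoroidal manifolds there is one: Thurston's universal circle is a faithful action of $\pi_1(M)$ on $S^1$. Calegari and Dunfield took up the problem of producing circle actions from other essential laminations, and used their results to show that the Weeks manifold has no tight essential lamination \cite{CD}.

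A basic difficulty is that the leaf space of the lifted lamination is a non-Hausdorff tree. A monotone family of leaves may converge to several leaves at once, and these limits form a \emph{cataclysm}. Circle actions are known in the following situations, for $M$ atoroidal.
\begin{itemize}
\item The lamination is a taut foliation. The universal circle is assembled from the circles at infinity of the leaves \cite{CD}.
\item The lamination has solid torus guts and is \emph{tight}, meaning that its leaf space is Hausdorff. After adding leaves, the tree has an invariant planar structure, and the circle is obtained by walking around it \cite{CD}; see also \cite{GK}.
\item The lamination has solid torus guts, and each cataclysm has a linear order preserved by its stabilizer. The planar construction still works \cite{CD}. This covers pseudo-Anosov flows, and related constructions are developed in \cite{BGH,Zhao}.
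\end{itemize}
However, an element of $\pi_1(M)$ can cyclically permute finitely many leaves of a cataclysm (Example \ref{ex:saddles}). The tree then has no invariant planar structure, and this case was left open in \cite{CD}. Our main result settles it for non-Haken manifolds.

\begin{thm}\label{thm:main}
Let $M$ be a closed orientable non-Haken 3-manifold containing an essential lamination whose guts are solid tori. Then $\pi_1(M)$ is circularly orderable. Equivalently, it acts faithfully on $S^1$ by orientation preserving homeomorphisms.
\end{thm}

The lamination need not be tight or co-orientable, and the guts may be empty. Being non-Haken is used mainly to exclude transverse measures, and we actually prove the following.

\begin{thm}\label{thm:main2}
Let $M$ be a closed orientable hyperbolic 3-manifold. Let $\Lambda\subset M$ be an essential lamination, each of whose complementary regions is an $I$-bundle or an ideal polygon bundle over the circle. If no sublamination of $\Lambda$ has an invariant transverse measure, then $\pi_1(M)$ is circularly orderable.
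\end{thm}

\begin{cor}\label{cor:cover}
A manifold as in Theorem \ref{thm:main} has a finite cyclic cover with left-orderable fundamental group. If it is an integer homology sphere, then its own fundamental group is left-orderable.
\end{cor}

These results do not solve the problem for all essential laminations. We keep the hypothesis of \cite{CD} on the guts, and we do not treat laminations with a transverse measure.

Our folding move is one that Zung introduced for foliations on surgeries on pseudo-Anosov mapping tori. It glues cyclically permuted rays in the leaf space by means of a root of their holonomy \cite[\S5]{Zung}. As he observes, the quotient need not be a line. We show that this move never collapses a transversal, in an arbitrary order tree, and that for a generic root it keeps point stabilizers cyclic. This allows us to repeat it until every cataclysm can be ordered.

Section \ref{sec:notation} fixes notation and reduces Theorem \ref{thm:main} to Theorem \ref{thm:main2}. In Section \ref{sec:generic} we perturb the lamination to make its leaf groups cyclic. Section \ref{sec:trees} records the structure of the resulting leaf space, and Section \ref{sec:folding} folds it. The circular order is constructed in Section \ref{sec:order}.

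\section{Notation and conventions}\label{sec:notation}

A lamination is \emph{essential} if no leaf is a sphere or a torus bounding a solid torus, and its complementary regions are irreducible with incompressible and end-incompressible boundary. By \cite{GO}, its leaves are then $\pi_1$-injective and lift to properly embedded planes in $\widetilde M$, and an efficient transversal in $\widetilde M$ meets each leaf at most once. The \emph{guts} are what remains of the complementary regions after their $I$-bundle parts are removed. We refer to \cite{Cal} for background, and we take given laminations to be leafwise smooth \cite{Cal01}.

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:main2}]
Since $M$ is irreducible and non-Haken with infinite fundamental group, geometrization shows that it is Seifert fibered or hyperbolic. Infinite Seifert groups are circularly orderable \cite{BC}, so suppose $M$ is hyperbolic. By the Filling Lemma of \cite[\S4]{CD}, a lamination with solid torus guts can be enlarged to an essential lamination $\Lambda$ whose complementary regions are $I$-bundles or ideal polygon bundles.

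Take an essential branched surface carrying $\Lambda$. A transverse measure on a sublamination would give a nonzero, nonnegative solution of the branch equations, and hence an integral one. The corresponding closed surface is essential \cite{GO}, which is impossible. So Theorem \ref{thm:main2} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cover}]
The group $H_1(M)$ is finite, so the Euler class of the circle action lies in $H^2(M;\Z)=\Hom(H_1(M),\Q/\Z)$. It vanishes on the kernel of the corresponding character, and the action of this kernel lifts to $\R$.
\end{proof}

From now on, $M$ and $\Lambda$ are as in Theorem \ref{thm:main2}, and $G=\pi_1(M)$. The trivial group counts as cyclic. We use two standard facts.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $G$ is torsion-free. The centralizer of a nontrivial element is the unique maximal cyclic subgroup containing it, and is malnormal.
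\item\label{G2} A finitely generated non-cyclic subgroup of infinite index has $b_1\ge2$. Indeed, an irreducible compact core \cite{Sco} of the corresponding cover has a boundary component of genus at least two.
\end{enumerate}

A \emph{singular foliation} is a $C^0$ foliation of the complement of a link in $M$. Along each component of the link it is locally the product of an interval with the $n$-pronged foliation of a disk, where $n\ge2$. Its \emph{leaves} are the leaves in the complement of the link. A \emph{prong} is a leaf with an end on the link.

A property is \emph{generic} if it holds on a comeagre set. Both of our genericity arguments rest on the following lemma.

\begin{lem}\label{lem:position}
Let $I$ be a compact interval and let $f,g\colon I\to\R$ be continuous and injective. Let $Z\subset I$ and $Z'\subset\R$ be closed and nowhere dense. Each of the following can be achieved by a homeomorphism $\phi$ of $\R$ that is arbitrarily close to the identity and supported in a given neighbourhood of $f(I)$.
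\begin{enumerate}
\item The equation $\phi f(t)=g(t)$ has finitely many solutions, none of them in $Z$.
\item The set $\phi f(Z)$ is disjoint from $Z'$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), use $g$ as the coordinate on $I$. Approximate $f$ by a piecewise linear injection with no slope equal to $1$, and move its finitely many fixed points off $Z$. For (2), cover $f(Z)$ by finitely many disjoint short open intervals. In each of them, squeeze $f(Z)$ into a subinterval that misses $Z'$.
\end{proof}

\begin{rmk}\label{rmk:lindelof}
We will have a Polish space of parameters $\xi$ and countably many types of unwanted configuration. Each type imposes closed conditions on a pair $(\xi,t)$, with $t$ in a 1-manifold. Suppose that every pair at which the configuration occurs has a neighbourhood $\U\times I$, with $I$ compact, such that those $\xi\in\U$ with no solution $t\in I$ are dense in $\U$. These $\xi$ form an open set, and countably many such neighbourhoods cover all occurrences. Hence a generic $\xi$ has no unwanted configuration.
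\end{rmk}

\section{Singular foliations with cyclic leaf groups}\label{sec:generic}

In this section we extend $\Lambda$ to a singular foliation and make its holonomy generic. A local change of holonomy destroys flatness. We repair it by pushing the error along a leaf until it spirals into a contracting curve. Li disposes of holonomy in a similar way in \cite{Li}.

\subsection{Contracting curves}

Foliate each $I$-bundle region of $M\setminus\Lambda$ by surfaces parallel to its boundary. Foliate each ideal $n$-gon bundle by suspending the foliation of the polygon that has one $n$-pronged point and leaves parallel to the sides. Call the resulting singular foliation $\F$. Since $\Lambda$ has no compact leaf, the closure of every new leaf contains a leaf of $\Lambda$.

\begin{lem}\label{lem:trap}
Every minimal set $\Min\subset\Lambda$ has a leaf containing a simple closed curve $\delta$ with the following properties. The curve bounds no compact subsurface of its leaf. Its holonomy $\kappa$, squared if $\delta$ is one-sided, satisfies $\kappa(t)<t$ on a one-sided transversal $(0,y]$ that meets $\Min$.
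\end{lem}
\begin{proof}
Levitt proves that a finite system of homeomorphisms between closed intervals, having an infinite orbit, preserves a non-atomic probability measure unless some word maps an interval properly into itself \cite{Lev}. Apply this to the holonomy of $\Min$, with the gaps of $\Min$ collapsed. We obtain a holonomy map that sends a transversal with ends in $\Min$ properly into itself.Iterating the square of this map on an endpoint produces a fixed point $z\in\Min$. Let $L$ be its leaf. Then $\pi_1(L)$ has infinite image in the group of germs at $z$ of the transverse set $\Min$.

Choose a compact subsurface of $L$ whose fundamental group still has infinite image, and whose complement has no relatively compact component. It is a disk with bands, with core loops $g_i$. For any two twisted bands, one of $g_ig_j^{\pm1}$ is represented by a two-sided simple curve. Suppose that these curves, the untwisted $g_i$, and the squares of the twisted $g_i$ all had trivial image. Then the whole image would have order at most two. So some simple curve $\delta_0$, nonzero in $H_1(L;\Z/2)$, has holonomy $\kappa$ (squared if necessary) that moves points $m\in\Min$ arbitrarily near $z$.

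Replace $\kappa$ by its inverse if needed, so that it moves $m$ towards $z$. The iterates of $m$ converge to a fixed point $z'\in\Min$. If $z'=z$, take $\delta=\delta_0$. Otherwise let $\delta$ be the lift through $z'$ of $\delta_0$, or of its double in the one-sided case. This curve is simple and has the required holonomy.

It remains to see that $\delta$ bounds no compact subsurface when $m$ is near $z$. From each side of $\delta_0$ we can reach arbitrarily large compact pieces of $L\setminus\delta_0$. Lifting paths in these pieces shows that the area on each side of $\delta$ tends to infinity as $z'\to z$. Compact subsurfaces with bounded boundary length and unbounded area would yield an invariant transverse measure on $\Min$ \cite{Pla}.
\end{proof}

The leaves meeting the interior of such a transversal form an open set, which contains every leaf that accumulates on $\Min$. By compactness, finitely many of these sets cover $\Lambda$. Let $\delta_1,\dots,\delta_k$ be the corresponding curves, lying in distinct minimal sets. We declare them to be singular circles of $\F$ with two prongs. No $\delta_j$ cuts off a compact subsurface, so every leaf of $\F$ in the new sense still meets one of the $k$ transversals.

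\subsection{The space of holonomy systems}

\begin{cnstr}\label{cnstr:boxes}
Fix a one-dimensional foliation transverse to $\F$ away from the singular link. Let $P$ be the disjoint union of the following pieces: each singular circle together with closed collars of it in its prongs, and finitely many closed disks in leaves. Choose enough disks that $P$ cuts the transverse foliation into compact intervals, and put $P$ in general position. Cutting $M$ along $P$ and collapsing these intervals gives a branched surface, as in \cite{GO}. Triangulate it with the branch locus in the 1-skeleton, and subdivide barycentrically several times. Over each vertex lies a vertical interval, over each edge a \emph{rectangle}, and over each triangle a \emph{box}.

A \emph{system} $\xi$ assigns to each rectangle an order preserving homeomorphism between its two vertical sides. We require that it respect any arc of $P$ crossing the rectangle, and that the composition around each box be the identity. Systems form a closed subset of a finite product of homeomorphism groups of intervals, and hence a Polish space. The foliation $\F$ gives a system $\xi_*$. Conversely, given $\xi$, we can foliate first the rectangles and then the boxes to obtain a singular foliation $\F_\xi$ that agrees with $\F$ along $P$.
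\end{cnstr}

Outside $P$, each leaf of $\F_\xi$ is triangulated by horizontal slices of the boxes, which we call \emph{plaques}. The frontier of $P$ is a full subcomplex. An edge $e$ of a leaf is a horizontal arc in a rectangle, and we write $h_e$ for the homeomorphism of that rectangle near $e$.

The contracting side of the collar of $\delta_j$ is a triangulated annulus. Choose a simple edge loop $c_j$ parallel to its core, so that the triangles touching one side of $c_j$ form an embedded ring. Let $\kappa_j$ be the holonomy around $c_j$, measured on a vertical interval $[0,y_j]$. Take $y_j$ so small that the plaques over these rings, up to this height, are distinct and disjoint from $P$. A point $t\in(0,y_j]$ starts a \emph{spiral}: the path of plaques that goes round the ring at heights $t,\kappa_j(t),\kappa_j^2(t),\dots$.

Let $J$ be the union of the intervals $(\kappa_j^2(y_j),y_j)$, computed for $\xi_*$. Every leaf of $\F$ meets $J$. By compactness of the cut manifold, finitely many holonomy paths witness this fact. So it persists in an open neighbourhood of $\xi_*$, with every plaque at bounded leafwise distance from $J$. We shrink the neighbourhood so that the description of the plaques over the rings persists too. Let $\X$ be the set of systems in it that satisfy
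\[
\kappa_j(t)<t\qquad\text{for all $j$ and all }t\in(0,y_j].
\]
This is a nonempty $G_\delta$ set, so it is Polish. For $\xi\in\X$, every leaf contains a spiral and therefore has infinitely many plaques.

Call a finite graph $\Theta$ in the 1-skeleton of a leaf $L$ \emph{exposed} if it has no edge in $P$, it misses the disks of $P$, and every component of $L\setminus(\Theta\cup P)$ contains infinitely many plaques.

\begin{lem}\label{lem:push}
Let $\Theta$ be an exposed graph for $\xi_0\in\X$, and let $e$ be an oriented edge of $\Theta$. There are a neighbourhood $\U$ of $\xi_0$ and a vertical open interval $V$ about the end of $e$ with the following property. Let $\xi\in\U$, and let $\phi$ be supported in $V$ and close enough to the identity. Then there is $\xi'\in\X$, tending to $\xi$ as $\phi$ tends to the identity, in which $h_e$ is replaced by $\phi h_e$. The maps $h_{e'}$ for the other edges of $\Theta$ are unchanged on fixed neighbourhoods of those edges.
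\end{lem}
\begin{proof}
Choose $\eta>0$ so that no plaque over a ring at height below $\eta$ touches $\Theta$. Let $\Delta$ be one of the two plaques adjacent to $e$. Its component of $L\setminus(\Theta\cup P)$ has infinitely many plaques, so it contains infinitely many points of $J$. Each $\kappa_j$-orbit meets $J$ in a finite set, and the spirals of only finitely many orbits meet $\Theta$. Hence there is a finite path of plaques from $\Delta$, crossing no edge of $\Theta$ or $P$, that ends over a ring below height $\eta$.

Fix such a path for each plaque adjacent to $e$, and fix small disjoint neighbourhoods of all the edges and plaques involved. If $\U$ and $V$ are small and $\phi$ is near the identity, the changes made along these paths stay within these neighbourhoods.

Replace $h_e$ by $\phi h_e$. The holonomy around the boxes is now nontrivial near the two plaques adjacent to $e$; call these two errors \emph{defects}. Given a defect near one plaque of a path, there is a unique way to remove it by changing the holonomy near the next edge crossed by the path. This creates a defect near the next plaque, and nowhere else. Push the first defect along its path in this way, merging it with the second if they meet. It arrives over a ring, supported in a compact interval $V'\subset(0,\eta)$ which we may assume is disjoint from $\kappa_j(V')$.

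Now push it round the ring forever. No edge over $c_j$ is crossed, so $\kappa_j$ does not change. On the $n$th turn the defect is supported in $\kappa_j^n(V')$. These intervals are disjoint and shrink to $0$. The changes to each rectangle therefore converge to a homeomorphism, and in the limit the defect has disappeared. Then treat the second defect in the same way.

All the changes tend to the identity with $\phi$. For any finite number of steps this is continuity, and the remaining steps have short disjoint supports. The maps $\kappa_j$ are altered only along the two finite paths, by small amounts on compact subsets of $(0,y_j]$. So the new system lies in $\X$.
\end{proof}

\begin{prop}\label{prop:generic}
For generic $\xi\in\X$, the foliation $\F_\xi$ has the following properties.
\begin{enumerate}
\item Every prong is an annulus with exactly one end on the singular link.
\item Every leaf has cyclic fundamental group.
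\item The leaves that are not simply connected meet each transversal in a meagre set.
\end{enumerate}
\end{prop}
\begin{proof}
Finite graphs in leaves have countably many combinatorial types, so we can use Remark \ref{rmk:lindelof}.

(1) Let $L$ be a prong with its open collars removed. It is a noncompact surface with nonempty compact boundary. If it is not $S^1\times[0,\infty)$, then $H_1(L,\partial L;\Z/2)\ne0$. A nonzero class is carried by a graph $\Theta$ that misses the disks of $P$ and has no edge in $\partial L$. We may take $\Theta$ to be an arc with its ends on $\partial L$, or a loop joined to $\partial L$ by an arc. This graph is exposed, since a relatively compact complementary component would make its relative cycle a boundary.

Cut $\Theta$ at an edge $e$ of the relative cycle. The existence of a graph of this type is expressed by one equation $h_e(u)=u'$, where $u$ and $u'$ are transported from specified points of $P$ along the other edges. Lemma \ref{lem:push} lets us violate this equation by arbitrarily small changes.

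(2) Let $L$ be a leaf that is not a prong. Its fundamental group is free. If this group is not cyclic, there is a connected graph $\Theta\subset L\setminus P$ with $b_1(\Theta)=2$ whose mod 2 homology injects into that of $L$. As before, $\Theta$ is exposed.

Choose a spanning tree, and let $t$ be the height of one vertex. Holonomy along the tree determines the heights of the other vertices. The two remaining edges impose equations
\[
f_1(\xi,t)=g_1(\xi,t),\qquad f_2(\xi,t)=g_2(\xi,t),
\]
in which all four functions are continuous and injective in $t$. By Lemma \ref{lem:push}, on a small neighbourhood $\U\times I$ we can replace either $f_i$ by $\phi f_i$ without changing the other three functions. Apply Lemma \ref{lem:position}(1) twice, first to make the solution set of the first equation finite, and then to make the second equation fail on that set.

(3) A leaf that is neither a prong nor a plane contains an exposed embedded loop. This gives one equation on a neighbourhood $\U\times I$. The systems for which its solution set is nowhere dense in $I$ form a $G_\delta$ set, which is dense in $\U$ by the argument just given. So, generically, these leaves are the leaves through a countable union of nowhere dense sets. The saturation of such a union is meagre. There are only finitely many prongs.
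\end{proof}

\section{Structure of the leaf space}\label{sec:trees}

\subsection{Order trees}

We use a version of the order trees of \cite{GO} that is convenient for taking quotients. Let $T$ be a set with a family of linearly ordered subsets, called \emph{segments}, each isomorphic to $[0,1]$. We assume that the family is closed under reversing the order and passing to nondegenerate closed subintervals. A \emph{path} is a finite concatenation of segments.

Two segments have the same \emph{germ} if, after their initial points are deleted, they share a nonempty initial interval. Write $C(d)$ for the set of initial points of segments with germ $d$. When it has more than one element, this set is a cataclysm. If $x\in C(d)$, we call $d$ a \emph{direction} at $x$.

\begin{defn}\label{defn:tree}
$T$ is a \emph{tree} if the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Any two points are joined by a path.
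\item\label{T2} A closed path that meets its base point only at its two ends leaves and returns through the same direction.
\end{enumerate}
\end{defn}

For $y\ne x$, let $\dir_x(y)$ be the direction in which a path from $x$ to $y$ last leaves $x$. By \ref{T2} this is well defined, and it is constant along paths that avoid $x$. Conversely, \ref{T2} holds at $x$ if a function with these properties exists.

\begin{lem}\label{lem:convex}
Two segments with the same endpoints coincide. In particular, the intersection of two segments is an interval in each of them.
\end{lem}
\begin{proof}
If a point lay on just one of the two segments, their union would violate \ref{T2} at that point. Applying this to subsegments shows that the orders agree.
\end{proof}

\begin{cnstr}\label{cnstr:finite}
Take finitely many segments with path connected union. Mark their endpoints, and also the endpoints, in each segment, of its intersections with the others. Cut the segments at all marked points. By Lemma \ref{lem:convex}, the interiors of any two pieces are equal or disjoint.

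Form a graph $Y$ whose vertices are the marked points and the germs at the two ends of each piece. Join the two germs of each open piece by a \emph{long edge}. Join each endpoint of a piece to the adjacent germ by a \emph{short edge}. Each germ lies on exactly one long edge.

The graph $Y$ is a simplicial tree. Indeed, an embedded cycle would pass through a marked point $x$, using two different directions. We could follow the cycle by a path in $T$, replacing each passage $x',d,x''$ along two short edges by an excursion from $x'$ into the open piece at $d$ and back to $x''$. This contradicts \ref{T2}.
\end{cnstr}

We call the points and germs of $T$ its \emph{vertices}. Enlarging the family of segments subdivides $Y$ and embeds it in a larger tree. So we may speak of the arc between two vertices, and of the median of three. A passage $x',d,x''$ along two short edges is a \emph{cusp}. An arc has finitely many cusps, and the arc along a segment has none.

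For $x\in C(d)$, the \emph{branch} $B(x,d)$ is the set of vertices on the $x$ side of the short edge from $x$ to $d$. The branches at distinct points of $C(d)$ are disjoint, and no segment meets two of them.

\subsection{Admissible actions}

A point of a tree is \emph{singular} if it has more than two directions.

\begin{defn}
An action of $G$ on a tree $T$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Each point has finitely many directions, and at least two. These carry a $G$-invariant family of cyclic orders. The singular points form finitely many orbits and have nontrivial stabilizers.
\item\label{A2} The stabilizer of every point is cyclic.
\item\label{A3} The points with nontrivial stabilizer are meagre in each segment.
\item\label{A4} Countably many segments cover $T$.
\end{enumerate}
\end{defn}

Nothing is assumed about the stabilizers of germs.

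\begin{prop}\label{prop:admissible}
The group $G$ has an admissible action on a tree.
\end{prop}
\begin{proof}
Take $\xi$ as in Proposition \ref{prop:generic} and split $\F_\xi$ open along its prongs. By part (1), the complementary regions of the resulting lamination are ideal polygon bundles with at least two sides. There are no compact leaves. So this lamination is essential.

Let $T$ be the leaf space of the lift of $\F_\xi$ to $\widetilde M$, where a singular line together with its prongs counts as one point. Its segments are the images of compact transversals that avoid the singular lines. By the results of \cite{GO} recalled in Section \ref{sec:notation}, these transversals inject into $T$. Moreover, a regular leaf separates $\widetilde M$ into two components, and a singular line with its $n$ prongs separates it into $n$ components. Two transversals leaving a leaf into the same component have the same germ, by holonomy along a path between their initial points. This proves \ref{T2}, and \ref{T1} is clear.

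The stabilizer of a singular line is infinite cyclic. It preserves the cyclic order of the directions because $M$ is orientable. This gives \ref{A1}. Conditions \ref{A2} and \ref{A3} follow from Proposition \ref{prop:generic}, and \ref{A4} holds because $\widetilde M$ is second countable.
\end{proof}

\begin{defn}
A pair $(x,d)$ with $x\in C(d)$ is \emph{bad} if $\Stab(x)\cap\Stab(d)$ is nontrivial and is not a maximal cyclic subgroup of $\Stab(d)$.
\end{defn}

\begin{ex}\label{ex:saddles}
Fill an ideal $2p$-gon bundle, $p\ge2$, with a stack of saddles, and suppose that its monodromy is rotation by $2\pi/p$. In the universal cover the saddles converge upwards to $p$ of the walls. The core fixes the germ $d$ of this family of saddles and permutes those walls cyclically. Its $p$th power fixes each of them, so each forms a bad pair with $d$. No cyclic order on the edges at $d$ is invariant, since one edge is fixed and the others are permuted.
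\end{ex}

\section{Folding cataclysms}\label{sec:folding}

We now remove the bad pairs. By a \emph{quotient} of a tree $T$ we mean a surjection onto a tree $T'$ that is injective on each segment and on the directions at each point, such that the segments of $T'$ are the images of those of $T$.

\begin{lem}\label{lem:limit}
The direct limit of a well-ordered sequence of quotients is a quotient of each term.
\end{lem}
\begin{proof}
Segments inject into the limit, and \ref{T1} is clear. A closed path in the limit closes up at some stage, which gives \ref{T2}. If two segments starting at a point acquire the same germ in the limit, then they share a second point at some stage. By Lemma \ref{lem:convex} they have the same germ at that stage, and hence had it from the start.
\end{proof}

\subsection{Folds do not collapse segments}

An \emph{arm} at $x$ is a subset ordered like $[0,1)$, starting at $x$, whose closed subintervals are segments. A \emph{star} at $x$ is a finite union of arms at $x$ in distinct directions.

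A \emph{fold} at a germ $d$ consists of distinct points $x_0,\dots,x_{p-1}\in C(d)$, stars $R_i\subset B(x_i,d)$ at these points, and bijections $R_0\to R_i$ that take arms to arms and preserve their orders. We \emph{perform} the fold by identifying corresponding points of the stars.

Given a family of folds and a germ $d$, form the bipartite graph that joins each fold at $d$ to its points in $C(d)$. The family is \emph{independent} if all these graphs are forests.

\begin{lem}\label{lem:fold}
Performing a countable independent family of folds gives a quotient of $T$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:limit} it suffices to perform one fold, and to show that the result $T'$ is a quotient in which the other folds remain independent. Write $B_i=B(x_i,d)$. The map $T\to T'$ identifies only points lying in different $B_i$, so it is injective on segments. Condition \ref{T1} is clear.

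We check \ref{T2} at the image of a point $y$. If $y$ is on none of the stars, then the stars are joined to each other near $d$ by paths that avoid $y$. So $\dir_y$ is constant on their union and descends to $T'$.

Otherwise the class of $y$ is $\{y_0,\dots,y_{p-1}\}$ with $y_i\in R_i$. To a point $z\in B_i\setminus\{y_i\}$ assign the image in $T'$ of $\dir_{y_i}(z)$. To a point outside all the $B_i$ assign the image of the direction from $y_i$ towards $d$, which is the same for every $i$. This function agrees on corresponding points of the stars. It is constant along any segment that avoids the $y_i$, since such a segment meets at most one $B_i$. It also records the direction of any segment leaving a $y_i$. This proves \ref{T2}.

Distinct germs of $T$ have disjoint open representatives. So they can be identified in $T'$ only if they lie in different $B_i$. Two directions at one point never do, so $T'$ is a quotient. It follows that the stars of the other folds remain stars.

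Finally, consider the bipartite graphs. At $d$, we have contracted one fold and its points to a single vertex, which leaves a forest. For any other germ $e$, the set $C(e)$ meets at most one $B_i$, so none of its points are identified with each other. Suppose several germs $e_i\in B_i$ are identified. Each $C(e_i)$ has at most one point on $R_i$, because arcs in a star have no cusps. The new graph is thus obtained from disjoint forests by gluing together vertices, using at most one vertex from each. It is again a forest.
\end{proof}

\subsection{Removing a bad pair}

Let $T$ be admissible and let $(x_0,d)$ be a bad pair. Put $H=\Stab(x_0)\cap\Stab(d)$, and let $A=\langle a\rangle$ be the maximal cyclic subgroup of $\Stab(d)$ containing $H$. Then $H$ is generated by $b=a^p$ for some $p\ge2$. Put $x_i=a^ix_0$ and $B_i=B(x_i,d)$, with indices modulo $p$.

\begin{lem}\label{lem:H}
Suppose that $b$ fixes points $z,z'\in B_0$ and that $gz=z'$. Then $g\in H$. In particular, $z=z'$ and $\Stab(z)=H$.
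\end{lem}
\begin{proof}
Both $b$ and $gbg^{-1}$ lie in the cyclic group $\Stab(z')$, so $g$ commutes with $a$ by \ref{G1}. It therefore takes the arc from $z$ to $az$ onto the arc from $z'$ to $az'$. On each of these arcs, $d$ is the only vertex fixed by $a$, because all the others lie in $B_0\cup B_1$. So $g$ fixes $d$, and hence lies in $A$. Since $gB_0$ meets $B_0$, we have $g\in H$.
\end{proof}

The next construction adapts the gluing of \cite[\S5]{Zung}, where the arms are rays on which $b$ acts as a dilation.

\begin{cnstr}\label{cnstr:root}
The element $b$ fixes the direction $d$ at $x_0$, so by \ref{A1} it fixes every direction there. By \ref{A1} and \ref{G1}, it fixes only finitely many singular points.

For each direction $e\ne d$ at $x_0$, we choose a $b$-invariant arm. If fixed points of $b$ accumulate at $x_0$ along $e$, take an arm $[x_0,y)$ with $y$ fixed by $b$. Choose it so short that $b$ fixes no singular point in its interior. If fixed points do not accumulate, take the union of the $\langle b\rangle$-translates of a short segment in the direction $e$. Let $R$ be the star formed by these arms.

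Let $\rho$ be a homeomorphism of $R$ that preserves each arm and satisfies $\rho^p=b$. Such roots exist, since $b$ is conjugate to a translation on each component of $R\setminus\Fix(b)$. They form a Polish space, and each has the same fixed set as $b$. Define a fold at $d$, with stars $a^iR$, by identifying the $p$ points
\begin{equation}\label{eq:clasp}
z,\quad a\rho^{-1}z,\quad a^2\rho^{-2}z,\quad\dots,\quad a^{p-1}\rho^{-(p-1)}z
\end{equation}
for each $z\in R$. The element $a$ takes this set to the corresponding set for $\rho z$, so the fold is $A$-invariant.

The translates of this fold are indexed by $G/A$. Those at a given germ have disjoint sets of points, because $H\subset A$. So they are independent. By Lemma \ref{lem:fold}, performing all of them gives an equivariant quotient $T\to T_\rho$. In it, $a$ fixes the image of $x_0$.
\end{cnstr}

\begin{prop}\label{prop:root}
For generic $\rho$, the action on $T_\rho$ is admissible. Its singular points are the images of the singular points of $T$. At each singular point of $T$, the map on directions is a bijection preserving the cyclic order.
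\end{prop}
\begin{proof}
\emph{The quotient graph.} Let $A$ act on $R$ with $a$ acting as $\rho$. Form a bipartite $G$-graph with vertex set $T\sqcup(G\times_AR)$, joining $(g,z)$ to the $g$-translates of the points \eqref{eq:clasp}. We call the vertices of the second kind \emph{clasps}. The components of this graph are the points of $T_\rho$.

In the quotient graph of groups, the edges are the points of $R/H$, and the clasps are the $\rho$-orbits in $R$. A fixed point $z$ of $b$ gives a clasp of valence one with group $A$, on an edge with group $H$. By Lemma \ref{lem:H}, the other end of this edge has group $H$ and lies on no second edge of this kind. Collapse each such edge to a vertex with group $A$, and call the resulting graph of groups $Q$.

All edge groups and clasp groups of $Q$ are trivial. The other vertex groups are cyclic, and we call a vertex \emph{marked} if its group is nontrivial. Define the \emph{rank} of a component of $Q$ to be its first Betti number plus its number of marked vertices. The stabilizer of a point of $T_\rho$ is a quotient of the fundamental group of the corresponding component, which is free of that rank.

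The edges of $Q$ are the points of $U=(R\setminus\Fix(b))/H$, a countable union of circles. The root induces a free action $\bar\rho$ of $\Z/p$ on $U$. Two edges meet at a clasp when they are in the same $\bar\rho$-orbit, and at a vertex of the other kind when they are in the same $G$-orbit.

By Lemma \ref{lem:convex}, each $g\in G$ matches points of two given arms by a monotone bijection between intervals, possibly degenerate. Cover these intervals by compact ones and extend the bijections arbitrarily to open intervals. In this way we get a countable family $\mathcal P$ of local homeomorphisms of $U$ that relates any two points in the same $G$-orbit. By \ref{A3}, the edges at marked vertices lie in countably many closed nowhere dense sets $Z_n\subset U$. Neither $\mathcal P$ nor the $Z_n$ depend on $\rho$.

\emph{Generic roots.} A component of rank at least two contains a finite connected subgraph $\Theta$ of one of three kinds: a graph with $b_1=2$, a graph with $b_1=1$ and a marked vertex, or a path joining two marked vertices.

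Choose a spanning tree of $\Theta$ and a base vertex that is not a clasp. In the last two cases take the base to be a marked vertex, and in the last case an end of the path. Let $t$ be the position in $U$ of one edge at the base. At any vertex, the position of one edge determines those of the others, through members of $\mathcal P$ or powers of $\bar\rho$. There are countably many possibilities for these data. Propagating along the tree expresses the positions as functions of $(\rho,t)$ that are continuous and injective in $t$.

Each edge outside the tree imposes an equation $f(\rho,t)=g(\rho,t)$, where $f$ is its position as seen from its clasp. A marked base vertex imposes a condition $t\in Z_m$. In the case of a path, the last edge imposes a condition $f(\rho,t)\in Z_n$. So in each case there are two conditions.

Let $\phi$ be a homeomorphism of $U$ supported near one of the edges just considered, and away from the other edges of $\Theta$. Lift it to a homeomorphism of $R$ commuting with $b$, and replace $\rho$ by the root $\phi\rho\phi^{-1}$. This replaces the function $f$ of that edge by $\phi f$, and changes nothing else in the two conditions.

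We can make the solution set of the first condition nowhere dense. For $t\in Z_m$ it already is, and for an equation we use Lemma \ref{lem:position}(1). Either part (1) or part (2) of that lemma then makes the second condition fail on this set. By Remark \ref{rmk:lindelof}, for generic $\rho$ every component of $Q$ has rank at most one. This proves \ref{A2}.

The same argument, applied to a single embedded loop, shows that generically its equation has a nowhere dense solution set in each of countably many neighbourhoods. The edges in components of positive rank lie in the images of these sets, and of the $Z_n$, under countably many local homeomorphisms. So they form a meagre subset of $U$. Together with \ref{A3} for $T$, this gives \ref{A3} for $T_\rho$. Condition \ref{A4} passes to any quotient.

\emph{Directions.} Consider a class of points of $T$ that are identified in $T_\rho$. If a nonsingular point belongs to a clasp, then both its directions are identified with directions at each other point of that clasp. So a class with no singular point has two directions.

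Suppose the class contains a singular point $v$. Its component of $Q$ is then a tree whose only marked vertex is the image of $v$. There are two possibilities. Either $v$ is the only singular point of the class and $\Stab(v)$ is the stabilizer of the class, or, up to translation, the singular points are $x_0,\dots,x_{p-1}$ and the stabilizer is $A$. In the second case the fold matches all directions at $x_0$ with those at $x_i$, by $a^i$.

In both cases every direction at the class comes from a direction at $v$. The correspondence is injective because $T_\rho$ is a quotient. The resulting cyclic order is independent of $v$ and invariant under the stabilizer. This proves \ref{A1} and the remaining assertions.
\end{proof}

\subsection{Removing all bad pairs}

A fold can create new cataclysms, so we have to repeat the construction.

\begin{prop}\label{prop:good}
The group $G$ has an admissible action on a tree with no bad pair.
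\end{prop}
\begin{proof}
Suppose not. Starting from Proposition \ref{prop:admissible}, define successive quotients $T_\alpha$ for all countable ordinals $\alpha$. At a successor, apply Proposition \ref{prop:root} to a bad pair. At a limit, take the direct limit.

The limits are admissible. Condition \ref{A1} follows from the statements about singular points in Proposition \ref{prop:root}. A point stabilizer is an increasing union of cyclic groups, so it is cyclic by \ref{G1}. Condition \ref{A3} holds because a countable union of meagre sets is meagre, and \ref{A4} is clear.

Fix countably many segments covering $T_0$. For such a segment $\sigma$ and $g\in G$, let $F_\alpha(g,\sigma)$ be the set of points of $\sigma$ whose images in $T_\alpha$ are fixed by $g$. Between any two of these points, $g$ acts on $\sigma$ by a homeomorphism, by Lemma \ref{lem:convex}. So $F_\alpha(g,\sigma)$ differs from its closure by at most two points.

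An increasing $\omega_1$-sequence of closed subsets of $[0,1]$ is eventually constant. Hence $F_\alpha(g,\sigma)$ is eventually constant. As there are countably many pairs $(g,\sigma)$, all these sets are constant beyond some countable ordinal. But at every successor step some element fixes a point that it did not fix before. This is a contradiction.
\end{proof}

\section{The circular order}\label{sec:order}

The following lemma is a case of the relative Burns--Hale theorem of Antol\'in, Dicks and \v Suni\'c \cite{ADS}. We include the short proof.

\begin{lem}\label{lem:cosets}
Let $K\le G$ have infinite index, and let $H$ be trivial or a maximal cyclic subgroup of $K$. Then $K/H$ has a $K$-invariant linear order.
\end{lem}
\begin{proof}
We claim that for each finite set $X\subset K\setminus H$ there are signs $\epsilon(x)$ such that the semigroup generated by the sets $Hx^{\epsilon(x)}H$ misses $H$. We induct on $|X|$. If $X$ is nonempty, there is a nonzero homomorphism $\psi\colon\langle H,X\rangle\to\Z$ that kills $H$. When $\langle H,X\rangle$ is non-cyclic this follows from \ref{G2}, and when it is cyclic, $H$ must be trivial.

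Choose signs on the smaller set $X\cap\ker\psi$ by induction, and choose the others to make $\psi$ positive. A product lying in $H$ can then involve only elements of $X\cap\ker\psi$, so there is none. This proves the claim.

By compactness we can choose signs on all of $K\setminus H$ at once. The semigroup $S$ they generate satisfies $K=S\sqcup H\sqcup S^{-1}$ and $HSH=S$. Declare $gH<g'H$ when $g^{-1}g'\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Take $T$ as in Proposition \ref{prop:good}. Suppose first that the stabilizer of every germ has infinite index.

Choose one germ $d$ from each $G$-orbit. There are no bad pairs, so Lemma \ref{lem:cosets} gives an invariant linear order on each $\Stab(d)$-orbit in $C(d)$. Order the set of these orbits arbitrarily, and transport the result by $G$. We obtain a $G$-invariant family of linear orders on the sets $C(d)$.

We finish with the planar construction of \cite{CD,GK}. In each finite tree $Y$ of Construction \ref{cnstr:finite}, the edges at a point are cyclically ordered by \ref{A1}. At a germ, list the short edges in their linear order and then the long edge. By \ref{A3} there is a point $o$ with trivial stabilizer. Attach an extra edge at $o$, give it a place in the cyclic order there, and copy this choice to each $go$ using $g$.

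Any finite subset of $G$ now labels distinct extra edges in a finite planar tree. Walking around the tree gives a cyclic order on that subset. This order does not change when the tree is enlarged or subdivided, and it is invariant under left multiplication. So $G$ is circularly ordered.

It remains to treat the case where some germ has a finite orbit. Let $K$ be the finite index subgroup fixing every germ of this orbit. By \ref{A2}, $K$ fixes no point of $T$.

If the orbit has one element, then $G$ maps to the group of germs of order preserving homeomorphisms at the end of an interval. This map is injective by \ref{A3}. The group of germs is left-orderable \cite{Mann}, so $G$ is left-orderable and hence circularly orderable.

If the orbit has more than one element, the arc between any two of them begins and ends with long edges and has no cusp, since otherwise $K$ would fix a point. There cannot be three elements. Their median would be a germ fixed by $K$, and one of the arcs would leave it by a short edge, whose other end $K$ would fix. So the orbit has two elements, and the points between them form a $G$-invariant line. Choose $o$ on this line. The subtrees spanned by finite subsets of $Go$ are then arcs, so the planar construction applies without any orders on cataclysms.
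\end{proof}

\section{Remarks and questions}

\begin{itemize}[wide]
\item Does Theorem \ref{thm:main} hold for arbitrary guts? A gut region of negative Euler characteristic has a boundary leaf with non-cyclic fundamental group, and the perturbations of Section \ref{sec:generic} cannot change this. One would need to order the sides of the region cyclically, and also to deal with cataclysms containing such a leaf.

\item Can the hypothesis on transverse measures be removed from Theorem \ref{thm:main2}? It is used only to obtain the foliation of Proposition \ref{prop:generic}. Sections \ref{sec:folding} and \ref{sec:order} apply to any admissible action of a closed orientable hyperbolic 3-manifold group.

\item We do not know whether the tree of Proposition \ref{prop:good} is the leaf space of a lamination of $M$. In particular, our argument does not decide whether a manifold as in Theorem \ref{thm:main} contains a tight essential lamination.
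\end{itemize}

\end{document}
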